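\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Canonical foliations not induced by morphisms]{Canonical foliations that are not induced by morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cascini and Spicer conjectured that an algebraically integrable foliation with canonical singularities on a $\Qq$-factorial klt projective variety is induced by a morphism. We disprove this in every dimension $n$ and every rank $1\leq r\leq n-2$, which is the optimal range. Our examples are smooth, the canonical divisor of the foliation is big and base-point-free, and no non-constant morphism contracts the general leaf. The last property persists on every birational contraction with rational singularities, so flips and flops cannot repair the conjecture.

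For foliations by curves on manifolds we prove a replacement: such a foliation is induced by an equidimensional morphism exactly when its conormal sheaf is locally free.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are complex, irreducible and separated.

The leaves of an algebraically integrable foliation are the fibers of a rational map. We study when this map can be chosen to be a \emph{morphism}, and whether \emph{canonical singularities} are enough to guarantee it.

\medskip

\noindent\textbf{Foliations and morphisms.} A regular algebraically integrable foliation on a projective manifold is induced by a morphism \cite[Proposition 2.5]{HV10}. Druel extended this to weakly regular canonical foliations on $\Qq$-factorial klt varieties, and showed that the morphism can be taken to be equidimensional \cite[Theorem 6.1]{Dru21}. Some hypothesis is necessary. A pencil of lines in $\Pp^2$ defines a log canonical foliation, and all of its leaves pass through one point.

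The question matters in the minimal model program, because the theory of fibrations applies to a foliation only after it has been realized by a morphism. The usual way to achieve this is a Property $(*)$ or ACSS modification \cite{ACSS21,CHLX23}, which may extract divisors.

\medskip

\noindent\textbf{Canonical singularities.} The pencil of lines is not canonical. Cascini and Spicer predicted that no modification is needed once such singularities are excluded.

\begin{conj}[{\cite[Conjecture 4.2]{CS25a}, canonical case}]\label{conj: cs}
Let $X$ be a $\Qq$-factorial klt projective variety and $\Ff$ an algebraically integrable foliation on $X$ with canonical singularities. Then $\Ff$ is induced by a morphism.
\end{conj}

The companion statement for F-dlt foliations was proved by Chen, Han, Liu and Xie \cite{CHLX23}. In the canonical case, the best general result we know is that $\Ff$ is induced by an almost holomorphic map \cite{CHLX23}, \cite[Theorem 5.4]{CS25b}. This proves the conjecture in corank one, since an almost holomorphic map to a curve is a morphism.

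\medskip

\noindent\textbf{Main theorems.} We show that the conjecture fails in all the remaining ranks.

\begin{thm}\label{thm: main}
Let $n,r$ be integers with $1\leq r\leq n-2$. There exist a smooth projective variety $X$ of general type and dimension $n$, and an algebraically integrable foliation $\Ff$ of rank $r$ on $X$, with the following properties.
\begin{enumerate}
\item $\Ff$ has canonical singularities.
\item $K_{\Ff}$ is big and base-point-free.
\item Let $X\dashrightarrow X'$ be a birational contraction to a normal complete variety with rational singularities. Then every morphism from $X'$ to a variety which contracts the general leaf is constant.
\end{enumerate}
In particular, Conjecture \ref{conj: cs} is false.
\end{thm}

By (2), the foliation is already a good minimal model of general type. Since klt singularities are rational, (3) shows that the extraction of divisors in \cite{ACSS21,CHLX23} cannot be avoided.

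\begin{cor}\label{cor: extract}
For $(X,\Ff)$ as in Theorem \ref{thm: main}, every projective klt birational model on which $\Ff$ is induced by a morphism contains a prime divisor that is exceptional over $X$.
\end{cor}

If one only wants to contradict the conjecture, there is a toric example: the blow-up of $(\Pp^1)^3$ at two points. That example is repaired by a small modification (Remark \ref{rem: toric}).

The obstruction comes from singular points such as $x\partial_x-y\partial_y-z\partial_z$. This point is canonical, but the foliation is radial on the invariant plane $x=0$. Our second theorem shows that in rank one, singular points with at least three non-zero eigenvalues are the only obstruction to an equidimensional morphism.

\begin{thm}\label{thm: rank one}
Let $X$ be a smooth projective variety and $\Ff$ an algebraically integrable foliation of rank one with canonical singularities. The following are equivalent.
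\begin{enumerate}
\item $\Ff$ is induced by an equidimensional morphism onto a normal projective variety.
\item $\Sing\Ff$ is empty or of pure codimension two.
\item The conormal sheaf $N_{\Ff}^*\subset\Omega_X^1$ is locally free.
\end{enumerate}
\end{thm}

Condition (3) also holds for regular foliations and in corank one. We do not know whether it implies (1) for canonical algebraically integrable foliations of arbitrary rank.

\medskip

\noindent\textit{Sketch of the proof.} We start from the diagonal action of $\Cc^*$ on $(\Pp^1)^m$, where $m=n-r+1\geq3$. After blowing up its source and sink, this is a birational cobordism in the sense of W{\l}odarczyk \cite{Wlo00} for the standard Cremona involution. Each boundary divisor of $(\Pp^1)^m$ contains a saddle point at which the action on that divisor is radial. A morphism that contracts the general orbit must therefore contract all these divisors. Their sum is ample, and this forces the morphism to be constant.

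To obtain Theorem \ref{thm: main}, we replace each factor by a hyperelliptic curve. The ramification makes $K_{\Ff}$ positive and creates new singularities, which we remove by explicit toroidal blow-ups away from the saddles. Every model $X'$ as in (3) maps to the product of curves, and this map is an isomorphism away from the centers of those blow-ups. So the obstruction survives on $X'$.

For Theorem \ref{thm: rank one}, we first linearize the singularities formally, in the spirit of Zung's work on integrable vector fields \cite{Zun15}. We then prove that the family of leaves is finite over $X$, which is also the route taken in \cite{Dru21}.

\medskip

\noindent\textit{Structure of the paper.} Section \ref{sec: prelim} fixes notation and states the results that we quote. Section \ref{sec: example} constructs the examples and proves Theorem \ref{thm: main}. Section \ref{sec: rank one} proves Theorem \ref{thm: rank one}.

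\section{Preliminaries}\label{sec: prelim}

\subsection{Foliations}

\begin{defn}
A \emph{foliation} $\Ff$ on a normal variety $X$ is a saturated subsheaf $T_{\Ff}\subset T_X$ closed under the Lie bracket, and $\Oo_X(K_{\Ff})=(\det T_{\Ff})^*$. On a smooth variety, $\Sing\Ff$ is the locus where $T_{\Ff}$ is not a subbundle, and $N^*_{\Ff}$ is the annihilator of $T_{\Ff}$. A \emph{first integral} is a rational function annihilated by $T_{\Ff}$.

We say that $\Ff$ is \emph{induced by} a dominant rational map $f\colon X\dashrightarrow Z$ if $T_{\Ff}=\ker df$ at the generic point. In this case $\Ff$ is \emph{algebraically integrable}. The map $f$ is \emph{almost holomorphic} if it restricts to a proper morphism between dense open subsets of $X$ and $Z$. A \emph{birational contraction} is a birational map whose inverse contracts no divisor.
\end{defn}

\begin{defn}
Let $X$ be smooth and let $D$ be a prime divisor on a smooth model $\mu\colon\widetilde X\to X$, with induced foliation $\widetilde\Ff$. We call $D$ \emph{invariant} if $\widetilde\Ff$ is tangent to $D$ at its generic point. Put $\epsilon(D)=0$ in this case and $\epsilon(D)=1$ otherwise. The \emph{discrepancy} $a(D,\Ff)$ is the coefficient of $D$ in $K_{\widetilde\Ff}-\mu^*K_{\Ff}$. The foliation is \emph{canonical} if $a(D,\Ff)\geq0$ for all $D$, and \emph{log canonical} if $a(D,\Ff)\geq-\epsilon(D)$ for all $D$.
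\end{defn}

\begin{lem}\label{lem: invariant}
Let $\Ff$ be induced by $f\colon X\dashrightarrow Z$. A prime divisor $D$ over $X$ is non-invariant if and only if $\ord_D$ is trivial on $\Cc(Z)$.
\end{lem}

\begin{proof}
Let $t$ be a local equation of $D$ at its generic point. Suppose that some $h\in\Cc(Z)$ equals $ut^k$, with $u$ a unit and $k\neq0$. Every local section $\xi$ of $T_{\widetilde\Ff}$ annihilates $h$, so $k\xi(t)=-t\xi(u)/u$. Thus $D$ is invariant.

If $\ord_D$ is trivial on $\Cc(Z)$, then $D$ dominates $Z$ and $f|_D$ is generically smooth. So $\ker df$ is transverse to $D$ at a general point.
\end{proof}

\subsection{Logarithmic vector fields}

The next lemma is the usual argument for the log canonicity of toroidal foliations (cf.\ \cite{ACSS21}).

\begin{lem}\label{lem: log}
Let $X$ be smooth, $\Delta$ a reduced simple normal crossing divisor, and $\Ff$ a foliation of rank $r$. Assume that
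$$\Ll:=T_{\Ff}\cap T_X(-\log\Delta)$$
is a subbundle of $T_X(-\log\Delta)$. Let $\Delta^h$ be the sum of the non-invariant components of $\Delta$. Then:
\begin{enumerate}
\item $\det\Ll^*\cong\Oo_X(K_{\Ff}+\Delta^h)$.
\item $a(D,\Ff)\geq\ord_D\Delta^h-\epsilon(D)$ for every prime divisor $D$ over $X$.
\item $a(D,\Ff)\geq0$ if the center of $D$ is not contained in $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
At the generic point of an invariant component of $\Delta$ we have $\Ll=T_{\Ff}$. At the generic point of a non-invariant component, $\Ll$ is the kernel of the surjection from $T_{\Ff}$ onto the normal bundle of that component, so it has colength one. This gives (1).

Since $\Ll$ is a subbundle, the map $\Omega_X^r(\log\Delta)\to\det\Ll^*$ is surjective. Near the generic point of the center of $D$, choose a logarithmic $r$-form $\theta$ that maps to a generator. As a rational section of $\Oo_X(K_{\Ff})$, the restriction $\theta|_{\Ff}$ has divisor $-\Delta^h$ there. Hence
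$$a(D,\Ff)=\ord_D\big(\mu^*\theta|_{\widetilde\Ff}\big)+\ord_D\Delta^h.$$
The form $\mu^*\theta$ has at most a logarithmic pole along $D$, so the first term is at least $-1$. If $D$ is invariant, then the sections of $T_{\widetilde\Ff}$ are logarithmic along $D$, so the first term is at least $0$. This gives (2). In the situation of (3), the form $\mu^*\theta$ is regular along $D$.
\end{proof}

\subsection{Results that we quote}

\begin{thm}[{\cite[Theorem 5.4]{CS25b}}]\label{thm: almost hol}
An algebraically integrable canonical foliation on a $\Qq$-factorial klt projective variety is induced by an almost holomorphic map.
\end{thm}

\begin{thm}[{\cite[Fact I.ii.4]{MP13}}]\label{thm: mp}
Let a vector field generate a log canonical foliation of rank one on a smooth variety. Then its linear part at any of its zeros is not nilpotent.
\end{thm}

\begin{lem}[{Family of leaves, \cite[Lemma 3.2]{AD13}}]\label{lem: family}
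Let $\Ff$ be an algebraically integrable foliation on a normal projective variety $X$. There is a unique closed subvariety of the Chow variety of $X$ whose general point parametrizes the closure of a general leaf. Its universal cycle maps birationally onto $X$.
\end{lem}

Let $Z$ be the normalization of this subvariety and $U$ the normalization of the universal cycle over $Z$. We obtain a birational morphism $e\colon U\to X$ and an equidimensional morphism $\psi\colon U\to Z$ with connected fibers. The map $e$ is finite on each fiber of $\psi$, and $e(\psi^{-1}(z))$ is the support of the cycle parametrized by $z$.

\begin{lem}\label{lem: standard}
\leavevmode
\begin{enumerate}
\item \cite[Lemma 8.1]{Kaw85} A rational map from a normal variety with rational singularities to an abelian variety is a morphism.
\item \cite[21.12.12]{EGA} Let $\rho$ be a proper birational morphism from a normal variety to a smooth variety. Then the locus where $\rho$ is not a local isomorphism is empty or of pure codimension one.
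\end{enumerate}
\end{lem}

\section{The counterexamples}\label{sec: example}

This section proves Theorem \ref{thm: main}. Fix $1\leq r\leq n-2$ and put $m:=n-r+1\geq3$.

\subsection{Construction}

Let $C$ be a hyperelliptic curve of genus $g\geq2$, and let $x\colon C\to\Pp^1$ be a double cover that is unramified over $0$ and $\infty$. Let $R$ be its ramification divisor, which is reduced of degree $2g+2$. Put $A_0:=x^*(0)$ and $A_\infty:=x^*(\infty)$.

Let $V:=C^m$ and $Y:=C^{r-1}$, so that $Y$ is a point when $r=1$. We write $x_i$, $R_i$, $A_{0,i}$ and $A_{\infty,i}$ for pullbacks from the $i$-th factor of $V$. Set
$$\Sigma:=\sum_{i=1}^m(A_{0,i}+A_{\infty,i}),\qquad \Delta_V:=\Sigma+\sum_{i=1}^mR_i.$$
The divisor $\Sigma$ is ample, and $\Delta_V$ has simple normal crossings. Call a point of $V$ a \emph{source} if all $x_i$ vanish there, and a \emph{sink} if all $x_i$ have a pole there. Let
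$$B:=\{\text{sources}\}\cup\{\text{sinks}\}\cup\bigcup_{i<j}(R_i\cap R_j)\subset V.$$

We define $\pi\colon W\to V$ in two steps. First blow up the sources and sinks, and let $E$ be the sum of the exceptional divisors. Then blow up the strict transforms of $\bigcap_{i\in I}R_i$, for all $I\subset\{1,\dots,m\}$ with $|I|\geq2$, in order of decreasing $|I|$. Let $E_I\subset W$ be the resulting divisors, and let $E_{\{i\}}$ be the strict transform of $R_i$.

The map $\pi$ is an isomorphism over $V\setminus B$. Every center is a disjoint union of strata of the total transform of $\Delta_V$. So $W$ is smooth, the reduced total transform $\Delta_W$ has simple normal crossings, and
\begin{equation}\label{eq: log etale}
T_W(-\log\Delta_W)=\pi^*T_V(-\log\Delta_V).
\end{equation}

The second step is locally the barycentric subdivision of an orthant. Suppose that $p\in V$ lies on exactly $k$ of the divisors $R_i$, with local equations $s_i$. Then every point of $\pi^{-1}(p)$ lies in a chart in which
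$$s_{j_a}=w_1\cdots w_a\qquad(1\leq a\leq k)$$
for some ordering $j_1,\dots,j_k$ of these indices. In particular $\pi^*R_i=\sum_{I\ni i}E_I$. Put
$$M_1:=\sum_{|I|\geq1}E_I,\qquad M_2:=\sum_{|I|\geq2}E_I.$$
The charts show the following.
\begin{itemize}
\item[$(\dagger)$] Near each point of $W$, the divisors $\pi^*R_1,\dots,\pi^*R_m$ are totally ordered. The largest is $M_1$ and the second largest is $M_2$.
\end{itemize}

Finally, let $X:=W\times Y$ and $\Delta:=\Delta_W\times Y$, and let $\Ff$ be the foliation induced by
$$(x_1:\cdots:x_m)\colon X\dashrightarrow\Pp^{m-1}.$$
Then $X$ is smooth of dimension $n$, and $\Ff$ has rank $r$. Since $X$ is birational to $C^n$, it is of general type. We use the same symbols for divisors and bundles on $W$ or $Y$ and for their pullbacks to $X$.

Let $\partial$ be the rational vector field on $C$ with $\partial(x)=x$. Let $\partial_i$ be its copy on the $i$-th factor of $V$, and put
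$$v:=\partial_1+\cdots+\partial_m.$$
At the generic point, $T_{\Ff}$ is spanned by $v$ and $T_Y$.

\subsection{Singularities and positivity}

\begin{lem}\label{lem: KF}
The triple $(X,\Delta,\Ff)$ satisfies the hypothesis of Lemma \ref{lem: log}. Moreover,
$$\Delta^h=M_1-M_2+E,\qquad K_{\Ff}\sim M_1+M_2-E+K_Y.$$
\end{lem}

\begin{proof}
At a point of $R$ we may write $x=c+s^2$ with $c\neq0$, and then $\partial=\frac{x}{2s^2}\,s\partial_s$. At all other points, $\partial$ generates $T_C(-\log(R+A_0+A_\infty))$. So the divisor of $\partial$, as a rational section of this line bundle, is $-2R$.

By \eqref{eq: log etale}, the bundle $T_W(-\log\Delta_W)$ is a direct sum of $m$ line bundles, and the $i$-th component of $v$ has divisor $-2\pi^*R_i$. By $(\dagger)$, $v$ spans a line subbundle isomorphic to $\Oo_W(-2M_1)$. Hence $\Ll\cong\Oo_X(-2M_1)\oplus T_Y$ is a subbundle of $T_X(-\log\Delta)$.

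We find $\Delta^h$ with Lemma \ref{lem: invariant}. The components of $E$ and of the $E_{\{i\}}$ dominate $\Pp^{m-1}$, so they are non-invariant. On a component of $E_I$ with $|I|\geq2$, some ratio $x_i/x_j$ with $i\neq j$ is constant. Along the strict transform of a component of $\Sigma$, some ratio has a zero or a pole. So all these components are invariant. Thus $\Delta^h=\sum_iE_{\{i\}}+E=M_1-M_2+E$, and the formula for $K_{\Ff}$ follows from Lemma \ref{lem: log}(1).
\end{proof}

\begin{prop}\label{prop: canonical}
The foliation $\Ff$ is canonical.
\end{prop}

\begin{proof}
Let $D$ be a prime divisor over $X$. Lemma \ref{lem: log} gives $a(D,\Ff)\geq0$ if $D$ is invariant, if its center is not contained in $\Delta$, or if its center is contained in $\Delta^h$. So it suffices to show that a non-invariant divisor $D$ with center in $\Delta$ has center in $\Delta^h$.

By Lemma \ref{lem: invariant}, $\ord_D$ is trivial on $\Cc(\Pp^{m-1})$. In particular $\ord_Dx_1=\cdots=\ord_Dx_m$. If this common value is non-zero, then the center of $D$ maps to a source or a sink of $V$. So it lies in $E$.

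Suppose that the common value is zero. Then the image of the center in $V$ is not contained in $\Sigma$, so it lies in some $R_i$. It does not lie in $R_i\cap R_j$ for any $j\neq i$, since otherwise $\ord_D(x_i/x_j-c)>0$ for some constant $c$. Hence the center lies in $E_{\{i\}}$.
\end{proof}

\begin{prop}\label{prop: bpf}
The divisor $K_{\Ff}$ is big and base-point-free.
\end{prop}

\begin{proof}
The divisor $K_Y$ is ample and base-point-free, so it suffices to treat $K:=M_1+M_2-E$ on $W$. For an ordered pair $i\neq j$, put
$$D_{ij}:=\pi^*\big((R_i-A_{0,i})+(R_j-A_{\infty,j})\big).$$
The divisors $R-A_0$ and $R-A_\infty$ have degree $2g$, so each $D_{ij}$ is base-point-free. We have $\pi^*(R_i+R_j)\leq M_1+M_2$ and $\pi^*(A_{0,i}+A_{\infty,j})\geq E$, hence $D_{ij}\leq K$. The sum of all the $D_{ij}$ is the pullback of an ample divisor, so $K$ is big.

It remains to show that near each point $w\in W$ we have $D_{ij}=K$ for some pair $(i,j)$. Let $p:=\pi(w)$ and $J:=\{i\mid p\in R_i\}$.

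Suppose that $p$ is a source. Then $J=\emptyset$, and $\pi^*A_{0,i}=E$ near $w$ for some $i$. We take this $i$ and any $j\neq i$. Sinks are treated in the same way. In all other cases $E=0$ near $w$, and we choose the pair as follows.
\begin{itemize}
\item If $|J|\geq2$, use $(\dagger)$ to choose $i,j\in J$ with $\pi^*(R_i+R_j)=M_1+M_2$ near $w$. The functions $x_i$ and $x_j$ are units at $p$.
\item If $J=\{k\}$, pick any $l\neq k$. Take $(i,j)=(k,l)$ if $x_l(p)\neq\infty$, and $(i,j)=(l,k)$ otherwise.
\item If $J=\emptyset$, we need $i\neq j$ with $x_i(p)\neq0$ and $x_j(p)\neq\infty$. Since $p$ is not a source, some $x_k(p)$ is non-zero. If $x_l(p)\neq\infty$ for some $l\neq k$, take $(k,l)$. Otherwise $x_k(p)\neq\infty$, because $p$ is not a sink, and we take $(l,k)$ for any $l\neq k$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

The obstruction is already visible on the open set
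$$X^\circ:=(V\setminus B)\times Y.$$

\begin{prop}\label{prop: constant}
Every morphism $f\colon X^\circ\to Z$ to a variety which contracts the general leaf is constant.
\end{prop}

\begin{proof}
We may assume that $f$ is dominant. Then $f^*\Cc(Z)$ consists of first integrals. First integrals are annihilated by $T_Y$, so we regard them as rational functions on $V$.

The sources and sinks have codimension $m\geq3$ in $V$. The intersection of $R_i\cap R_j$ with a component of $\Sigma$ is empty or has codimension three. Hence
\begin{equation}\label{eq: codim}
\operatorname{codim}_V(B\cap\Sigma)\geq3.
\end{equation}

\medskip

\noindent\textbf{Step 1.} We show that $f$ contracts $(S\setminus B)\times Y$ to a point, for every component $S$ of $\Sigma$.

By symmetry, assume that $S$ is a component of $A_{0,1}$. Choose $p\in S$ at which $x_2,\dots,x_m$ all have poles. Then $p\notin B$. The functions $x_1$ and $y_j:=1/x_j$, for $j\geq2$, are local coordinates at $p$, and
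$$v=x_1\partial_{x_1}-\sum_{j=2}^my_j\partial_{y_j}.$$
If a first integral $h$ is regular at $p$, then $h|_S$ is a power series in $y_2,\dots,y_m$ annihilated by $\sum_jy_j\partial_{y_j}$. So $h|_S$ is constant.

Fix $y\in Y$ and apply this to the pullbacks of the functions on an affine neighborhood of $f(p,y)$. We find that $f$ is constant on a non-empty open subset of the irreducible variety $(S\setminus B)\times Y$. Hence it is constant on all of it.

\medskip

\noindent\textbf{Step 2.} We show that $Z$ is a point.

Two components of $\Sigma$ that come from different factors of $V$ meet in codimension two. By \eqref{eq: codim}, they meet outside $B$. So $\Sigma\setminus B$ is connected, and by Step 1 the morphism $f$ maps $(\Sigma\setminus B)\times Y$ to a single point $z$.

Let $h\in f^*\Oo_{Z,z}$. Then $h$ is regular at every point of $\Sigma\setminus B$. Suppose that its polar divisor $\Theta$ on $V$ is non-zero. Since $\Sigma$ is ample, $\Theta\cap\Sigma$ is non-empty and has codimension at most two. By \eqref{eq: codim} it contains a point outside $B$, which is a contradiction. So $h$ has no poles and is constant. Thus $\Oo_{Z,z}=\Cc$, and $Z$ is a point.
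\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Parts (1) and (2) are Propositions \ref{prop: canonical} and \ref{prop: bpf}.

Let $X'$ be as in (3). The variety $V\times Y=C^n$ embeds in an abelian variety. By Lemma \ref{lem: standard}(1), the birational map $\rho\colon X'\dashrightarrow V\times Y$ is a morphism. Since $X\dashrightarrow X'$ is a birational contraction, every $\rho$-exceptional prime divisor is the strict transform of a divisor on $X$ that is exceptional over $V\times Y$. Its image therefore lies in $B\times Y$. By Lemma \ref{lem: standard}(2), $\rho$ is an isomorphism over $X^\circ$. So $X^\circ$ is a dense open subset of $X'$, and (3) follows from Proposition \ref{prop: constant}.

Taking $X'=X$ shows that $\Ff$ is not induced by a morphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: extract}]
A projective klt model with no such divisor is a birational contraction of $X$ with rational singularities. So Theorem \ref{thm: main}(3) applies to it.
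\end{proof}

\begin{rem}\label{rem: toric}
Take $m=3$ and $r=1$, and replace $(C,x,R)$ by $(\Pp^1,\mathrm{id},0)$. Then $X$ is the blow-up of $(\Pp^1)^3$ at $(0,0,0)$ and $(\infty,\infty,\infty)$. The proofs of Lemma \ref{lem: KF} and of Propositions \ref{prop: canonical} and \ref{prop: constant} are unchanged. So this smooth toric threefold is also a counterexample to Conjecture \ref{conj: cs}.

Its fan has the rays $\pm e_1,\pm e_2,\pm e_3$ and $\pm(e_1+e_2+e_3)$. These are also the rays of a toric $\Pp^1$-bundle over the del Pezzo surface of degree six, whose projection induces $\Ff$. So a small modification repairs this example, in contrast with Theorem \ref{thm: main}(3).
\end{rem}

\section{Foliations by curves}\label{sec: rank one}

This section proves Theorem \ref{thm: rank one}. From now on, $X$ is any smooth projective variety of dimension $n$, and $\Ff$ is an algebraically integrable canonical foliation of rank one on $X$.

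\subsection{Formal structure of the singularities}

Let $\delta$ be a derivation of a formal power series ring over $\Cc$ that preserves the maximal ideal $\mathfrak m$. The semisimple parts of its actions on the quotients by the powers of $\mathfrak m$ define a derivation $\delta_s$, which is linear and diagonal in suitable coordinates \cite{Mar81}. On each quotient, $\delta_s$ is a polynomial in $\delta$ without constant term. Hence $\ker\delta\subset\ker\delta_s$.

\begin{lem}\label{lem: normal form}
Let $p\in\Sing\Ff$.
\begin{enumerate}
\item There are formal coordinates $x_1,\dots,x_n$ at $p$ in which $\Ff$ is generated by
$$\sigma=\lambda_1x_1\partial_{x_1}+\cdots+\lambda_kx_k\partial_{x_k},\qquad k\geq2,\quad\lambda_i\in\Cc^*.$$
\item If $k=2$, then $\lambda_1/\lambda_2\notin\Qq_{>0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A:=\widehat\Oo_{X,p}$, let $\xi$ be a local generator of $T_{\Ff}$, and put $\sigma:=\xi_s$. By Theorem \ref{thm: mp}, the linear part of $\sigma$ is non-zero.

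We claim that $\sigma$ annihilates every non-zero first integral $h$. Write $h=P/Q$ with $P,Q\in A$ coprime. From $Q\,\xi(P)=P\,\xi(Q)$ we get $\xi(P)=\kappa P$ and $\xi(Q)=\kappa Q$ for some $\kappa\in A$. The derivation
$$\delta:=\xi-\kappa T\partial_T$$
of $A[[T]]$ preserves the maximal ideal and annihilates $PT$ and $QT$. So $\delta_s$ annihilates both, and hence their quotient $h$. Since $\delta$ restricts to $\xi$ on $A$, the derivation $\delta_s$ restricts to $\sigma$. This proves the claim.

There are $n-1$ first integrals with independent differentials, so $\sigma$ is proportional to $\xi$. The coefficients of $\xi$ have no common factor in $A$, because $\Sing\Ff$ has codimension at least two. Hence $\sigma=u\xi$ with $u\in A$. Since $\xi$ vanishes at $p$ and $\sigma$ has non-zero linear part, $u$ is a unit. So $\sigma$ generates $\Ff$. Its zero locus has codimension $k$, so $k\geq2$.

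(2) Suppose not. After rescaling, $\lambda_1$ and $\lambda_2$ are positive integers. Let $w$ be the monomial valuation on $A$ with weights $(\lambda_1,\lambda_2,0,\dots,0)$. For non-zero $P\in A$, the series $\sigma(P)-w(P)P$ contains only monomials of weight greater than $w(P)$. So $\sigma(P/Q)=0$ implies $w(P)=w(Q)$. Thus the restriction of $w$ to $\Cc(X)$ is trivial on the first integrals. Its center on $X$ lies in $\Sing\Ff$, because $w$ is positive on the coefficients of $\xi$.

By Theorem \ref{thm: almost hol} and generic smoothness, $\Ff$ is induced on a dense open set $X_0\subset X$ by a smooth proper morphism $X_0\to Z_0$. The valuation $w$ is trivial on $\Cc(Z_0)$. By the valuative criterion of properness, its center lies in $X_0$. But $\Ff$ is regular on $X_0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm: rank one}}

\begin{proof}[Proof of Theorem \ref{thm: rank one}]
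We use the coordinates of Lemma \ref{lem: normal form}. In them, the completed ideal of $\Sing\Ff$ at $p$ is $(x_1,\dots,x_k)$. So condition (2) says that $k=2$ at every singular point.

\medskip

\noindent\textbf{Step 1.} We show that (2) and (3) are equivalent.

Contraction with $\sigma$ gives an exact sequence
$$0\longrightarrow N_{\Ff}^*\otimes A\longrightarrow A^{\oplus n}\longrightarrow(x_1,\dots,x_k)\longrightarrow0,$$
where $A=\widehat\Oo_{X,p}$. The ideal on the right has projective dimension $k-1$. Hence $N_{\Ff}^*$ is free at $p$ if and only if $k=2$. It is always free at regular points.

\medskip

\noindent\textbf{Step 2.} We show that (1) implies (2).

Let $f\colon X\to Z$ be a morphism that induces $\Ff$, and suppose that $k\geq3$ at some point $p$. The three ratios of $\lambda_1,\lambda_2,\lambda_3$ cannot all be negative real numbers. So we may assume that $\lambda_1/\lambda_2$ is not negative. Then no non-constant power series in $x_1,x_2$ is annihilated by $\sigma$.

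The pullback of any function on $Z$ that vanishes at $f(p)$ is annihilated by $\sigma$. It therefore vanishes on the formal plane $x_3=\cdots=x_n=0$. So the fiber of $f$ through $p$ has dimension at least two, and $f$ is not equidimensional.

\medskip

For the rest of the proof we assume (2). Call an irreducible curve in $X$ an \emph{integral curve} if it is not contained in $\Sing\Ff$ and is tangent to $\Ff$ at its general point.

\medskip

\noindent\textbf{Step 3.} We show that at most two integral curves pass through any point.

At most one passes through a regular point. At a singular point, let $(x_1(s),\dots,x_n(s))$ be a formal branch of an integral curve. The series $x_1(s)$ and $x_2(s)$ are not both zero. Tangency to $\sigma$ therefore gives $x_j(s)=0$ for $j\geq3$, and
$$\lambda_2\,x_2\,x_1'=\lambda_1\,x_1\,x_2'.$$
If $x_1(s)$ and $x_2(s)$ were both non-zero, of orders $\alpha$ and $\beta$, then comparing leading terms would give $\lambda_1/\lambda_2=\alpha/\beta$. This contradicts Lemma \ref{lem: normal form}(2). So the branch is one of two coordinate axes. An irreducible curve is determined by any of its formal branches, and the claim follows.

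\medskip

\noindent\textbf{Step 4.} Let $e\colon U\to X$ and $\psi\colon U\to Z$ be the family of leaves. We show that every component $\Gamma$ of every cycle $e(\psi^{-1}(z))$ is an integral curve.

Choose a morphism from a smooth pointed curve $(T,0)$ to $(Z,z)$ such that the general point of $T$ parametrizes the closure of a leaf. Since $\psi$ is equidimensional and $Z$ is normal, $\psi$ is universally open. So every component of $U\times_ZT$ dominates $T$. Normalizing a suitable component gives a surface $S\to T$ and a morphism $\nu\colon S\to X$ that maps a component of the fiber over $0$ onto $\Gamma$.

At a general point $y$ of that component, $S$ is smooth. It has analytic coordinates $(t,s)$ in which the map to $T$ is a power of $t$. The general fibers of $S\to T$ map to integral curves. Hence $\nu(S)\not\subset\Sing\Ff$, and
\begin{equation}\label{eq: tangent}
d\nu(\partial_s)\wedge\nu^*\xi=0
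\end{equation}
identically, where $\xi$ generates $T_{\Ff}$ near $p:=\nu(y)$. If $\Gamma\not\subset\Sing\Ff$, then \eqref{eq: tangent} shows that $\Gamma$ is an integral curve.

Suppose that $\Gamma\subset\Sing\Ff$. In the formal coordinates at $p$, equation \eqref{eq: tangent} gives
$$\partial_s(\nu^*x_j)\cdot\nu^*x_i=0\qquad\text{for }i\in\{1,2\}\text{ and }j\geq3.$$
One of $\nu^*x_1,\nu^*x_2$ is non-zero, because $\nu(S)\not\subset\Sing\Ff$. So $\nu^*x_j\in t\,\Cc[[t]]$ for $j\geq3$. The series $\nu^*x_1$ and $\nu^*x_2$ are also divisible by $t$, because $\Gamma\subset\Sing\Ff$. Thus $\nu$ contracts the curve $t=0$. This is impossible, since that curve dominates $\Gamma$.

\medskip

\noindent\textbf{Step 5.} We deduce (1).

Fix $p\in X$. Two distinct integral curves meet only in $\Sing\Ff$, and each integral curve contains only finitely many points of $\Sing\Ff$. By Step 3, each integral curve therefore meets only finitely many others. So, for each $d$, there are only finitely many connected unions of at most $d$ integral curves that contain $p$.

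The cycles parametrized by $Z$ are connected and have a fixed degree. By Step 4, only finitely many of them pass through $p$. The map from $Z$ to the Chow variety is finite, and $e$ is finite on the fibers of $\psi$. Hence $e^{-1}(p)$ is finite.

So $e$ is a finite birational morphism onto a normal variety, and thus an isomorphism. The equidimensional morphism $\psi\circ e^{-1}\colon X\to Z$ induces $\Ff$.
\end{proof}

\end{document}
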